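\documentclass[aps,pra,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{On the low-temperature quenching of localized Frenkel excitons in
long molecular aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We obtain exact asymptotic laws for the model with which Malyshev, Malyshev
and Dom\'{\i}nguez-Adame probed exciton diffusion in J-aggregates. An exciton
is created at one end of a chain of $N$ molecules with coupling $J$ and
Gaussian disorder $\Delta$. It hops over the exact eigenstates until it
radiates or is quenched at the other end. We prove that at low temperature
$T$ the quenching rate of a typical long aggregate obeys
$-\ln W_q\simeq\min_E[(E-\varepsilon_a)_+/T+2N\lambda(E)]$, where
$\varepsilon_a$ is the initial energy and $\lambda$ the Lyapunov exponent. The
law holds for any relation between $N$ and $T$ and for a very wide range of
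radiative lifetimes. It has two regimes. The tail states suffice only below a
temperature $T_1\propto 1/N$. Well above $T_1$ the higher states give, at weak
disorder, $\ln W_q\simeq-(N\Delta^2/JT)^{1/2}$, so there is no fixed
activation energy. For still longer lifetimes, and chains whose length is
polynomial in $J/T$, the exciton does diffuse over the tail. We determine the
activation energy of this process as well.

\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

The optical properties of J-aggregates~\cite{Jelley,Scheibe} are commonly
described by Frenkel excitons on a chain with random site energies. The
disorder localizes the exciton states and creates a tail of the density of
states (DOS) below the bottom of the bare band. The tail states form the
J-band, and an exciton leaves such a state by exchanging energy with the
vibrations of the host. How far it can travel before it radiates is the basic
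transport question for these systems.

Malyshev, Malyshev and Dom\'{\i}nguez-Adame~\cite{MMD,MMD2} created the
exciton at one end of the chain, placed a trap at the other end, and solved
the rate equation numerically. From the quenching rate $W_q$ and from
estimates of typical overlaps they inferred two regimes. Below a temperature
$T_1$ of about a quarter of the J-band width, the exciton moves over the tail
states. Above $T_1$ the higher states take over, with an activation energy of
the order of that width. The chain length enters neither estimate. Later
studies of the same rate equation~\cite{Bednarz,Vlaming,Barford} also rest on
numerical solutions.

In this paper, we find the exact exponent of $W_q$ for long chains at low
temperature. It is set by a single hop to a state of optimal energy, from
which the exciton tunnels to the trap. We prove that all other sequences of
hops together cannot change this exponent, even if the radiative lifetime
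exceeds the hopping time by a factor $\exp[(J/T)^{1-\kappa}]$, with any
$\kappa>0$, in a chain longer than $J/T$. The two regimes of Ref.~\cite{MMD}
then acquire a precise meaning, but both energy scales turn out to depend on
the chain length. We also treat the opposite case of a very long lifetime,
which shows that the restriction on the lifetime is essentially optimal.

The exact theories of one-dimensional hopping that we know of deal with point
centers that have independent energies and prescribed overlaps, and with
particles that do not decay~\cite{Kurkijarvi,Raikh,Cordes,Caputo,Croydon}. Two
physical ideas used below are old. One is the compromise between activation
and tunneling~\cite{Padovani,Glazman}, and the other is the transport energy
of a band tail~\cite{Grunewald,Monroe}. We show that they yield exact
exponents when energies and overlaps come from one disordered Hamiltonian,
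with its resonances and its nearly dark states. We are not aware of an earlier
result of this kind for the quenching problem.

Section~\ref{Model} defines the model, and Sec.~\ref{Qualit} explains the
mechanism in heuristic terms. The results are stated, proved and evaluated for
weak disorder in Sec.~\ref{Results}. Section~\ref{Concl} gives a summary and
a comment on experiment.

\section{Model of the exciton quenching}
\label{Model}

Following Ref.~\cite{MMD}, we take the open chain
\begin{equation}
H=\sum_{n=1}^N E_n|n\rangle\langle n|
-J\sum_{n=1}^{N-1}\big(|n+1\rangle\langle n|+|n\rangle\langle n+1|\big),
\label{H}
\end{equation}
where $J>0$ and the $E_n$ are independent Gaussian variables with zero mean
and standard deviation $\Delta>0$. The eigenstates are $\varphi_{\mu n}$, with
energies $\varepsilon_\mu$. The {\it center} $x_\mu$ of a state is the site at
which $|\varphi_{\mu n}|$ is largest. By tail states we mean those with
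$\varepsilon_\mu\le-2J$. The rate of hopping from $\mu$ to $\nu$ is
\begin{equation}
W_{\nu\mu}=W_0\,I_{\mu\nu}\,\frac{\omega/J}{e^{\omega/T}-1}\ ,\qquad
I_{\mu\nu}=\sum_n\varphi_{\mu n}^2\varphi_{\nu n}^2\ ,
\label{W}
\end{equation}
with $\omega=\varepsilon_\nu-\varepsilon_\mu$. A state radiates at the rate
$\gamma_\mu=\gamma f_\mu$, where $f_\mu=(\sum_n\varphi_{\mu n})^2\le N$. We
put the trap on the last molecule, so that the state is quenched at the rate
$\Gamma_\mu=\Gamma\varphi_{\mu N}^2$. The populations obey $\dot P=-RP$, with
\begin{equation}
R_{\nu\mu}=\Big(\gamma_\mu+\Gamma_\mu+\sum_{\mu'}W_{\mu'\mu}\Big)
\delta_{\nu\mu}-W_{\nu\mu}\ .
\end{equation}
For an exciton created in the state $a$, the decay time, the quenching rate
and the probability of being quenched are
\begin{equation}
\tau=\sum_\nu R^{-1}_{\nu a},\quad W_q=\frac1\tau-\frac1{\tau_0},\quad
Y=\sum_\nu\Gamma_\nu R^{-1}_{\nu a},
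\label{Wq}
\end{equation}
where $\tau_0$ is the decay time for $\Gamma=0$. We study these quantities in
individual realizations of the disorder. Angle brackets denote the disorder
average. Except in the statements of results and in the discussion, we set
$J=W_0=1$. We write $\beta=1/T$ and $\omega_+=\max(\omega,0)$.

Equation~(\ref{W}) implies
\begin{equation}
\max(T,|\omega|)\le
\frac{W_{\nu\mu}}{I_{\mu\nu}}\,e^{\beta\omega_+}\le T+|\omega|\ .
\label{Wbounds}
\end{equation}
By detailed balance, the states form a resistor network with the conductances
$W_{\nu\mu}e^{-\beta\varepsilon_\mu}$. Each state is grounded through the
conductance $(\gamma_\mu+\Gamma_\mu)e^{-\beta\varepsilon_\mu}$. The mean time
that an exciton created in $\mu$ spends in that state is
\begin{equation}
\theta_\mu=R^{-1}_{\mu\mu}=e^{-\beta\varepsilon_\mu}\times
(\text{resistance from $\mu$ to ground}).
\label{theta}
\end{equation}
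The resistance is at most that of any single path, and at least the inverse of
the total conductance across any cut~\cite{LyonsPeres}.

Finally, let $M_L(E)$ be a product of $L$ independent transfer matrices of the
chain. By Furstenberg's theorem, $L^{-1}\langle\ln\|M_Lv\|\rangle$ tends to
the Lyapunov exponent $\lambda(E)>0$, uniformly in the unit vector $v$. The
function $\lambda$ is continuous and tends to infinity with $|E|$, so its
minimum $\lambda_{\min}$ is positive~\cite{Bougerol,Carmona}. We use the
following standard consequence. For any $\delta>0$ and any bounded energy
interval there are $0<s\le1/2$ and $C$ such that
\begin{equation}
\big\langle\|M_Lv\|^{\pm s}\big\rangle\le
C\,e^{[\pm\lambda(E)+\delta/2]sL}
\label{moments}
\end{equation}
for all $L$ and $v$. It is obtained by expanding to second order in $s$ on one
long block and iterating.

\section{Qualitative arguments}
\label{Qualit}

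This section is heuristic. The proofs do not rely on it.

\subsection{Quenching at zero temperature}

Far from its center, $\varphi_{\mu n}^2$ decays at the rate
$2\lambda(\varepsilon_\mu)$. The initial state is therefore quenched directly,
with a probability of about $e^{-2N\lambda(\varepsilon_a)}$. Dividing the
distance into several hops brings no gain, since the tunneling exponents add
and the lower tail states decay faster.

\subsection{Quenching at non-zero temperatures}

Inside the band, $1/\lambda$ grows rapidly with energy. One hop up to the
energy $E$ costs a factor $e^{-(E-\varepsilon_a)/T}$, and it lowers the
tunneling exponent along the {\it whole} chain. The longer the chain, the
higher it pays to go.

A long lifetime could spoil this picture, because it allows many attempts at
each hop. Put $B=\ln(W_0/\gamma)$, so that the exciton can climb by about $TB$
before it radiates. Suppose it sits in the tail, at a level where the states
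are a distance $\ell$ apart. If $TB$ is small, the nearest state from which it
could return is much farther away than $\ell$. A lower state, from which it
cannot return, lies at a distance of order $\ell$. The exciton therefore
sinks, and only a sizable $TB$ lets it diffuse. It then climbs from the deepest
states of the chain to the level at which $\ell\sim J/T$.

\section{Temperature dependence of the quenching rate}
\label{Results}

\subsection{Main results}

The large parameter of the problem is
\begin{equation}
\Lambda=\min(N,J/T)\ .
\end{equation}
``With high probability'' (w.h.p.) means with a probability that tends to one
as $\Lambda\to\infty$ at fixed $\Delta$. The error terms are understood in the
same sense.

\medskip\noindent{\bf Theorem 1.} {\it Fix $A>0$ and $0<\kappa<1$. Let
$|\ln(\gamma/W_0)|$ and $|\ln(\Gamma/W_0)|$ be at most $\Lambda^{1-\kappa}$.
Then, for all initial states with $|\varepsilon_a|\le AJ$ and
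$x_a\le\sqrt N$, both $\ln(W_q/W_0)$ and $\ln Y$ equal $-S+o(N)$, where
\begin{equation}
S=\min_E\left[\frac{(E-\varepsilon_a)_+}{T}+2N\lambda(E)\right].
\label{main}
\end{equation}
If the states above some energy $E_c\ge\varepsilon_a$ are removed from the
rate equation, the same holds with the minimum taken over $E\le E_c$.}

\medskip\noindent
Since $2N\lambda_{\min}\le S\le2N\lambda(\varepsilon_a)$, the relative error
tends to zero. No relation between $N$ and $T$ is assumed. The leftmost tail
state is an admissible initial state, except with a probability that is small
for large $A$ and $N$.

\medskip\noindent{\bf Theorem 2.} {\it Let $\gamma=0$, $N\le(J/T)^A$ and
$T\ln(\Gamma/W_0)\to0$. Let $\tau_{\max}$ be the largest decay time over all
initial states. Then $T\ln(W_0\tau_{\max})=E_d+o(1)$, where
\begin{equation}
E_d=\Delta\left(\sqrt{2\ln N}-\sqrt{2\ln\Lambda}\right).
\label{Ed}
\end{equation}
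The same holds if only the tail states are retained.}

\medskip\noindent
When radiation is restored, $1-Y\le\gamma N\tau_{\max}$. The quenching is thus
complete, $Y\to1$, once $T\ln(W_0/\gamma)$ exceeds $E_d$ by a fixed amount.
For $N\sim J/T$ one has $E_d=o(1)$. Hence $\Lambda^{1-\kappa}$ in Theorem~1
cannot be replaced by any fixed multiple of $\Lambda$.

In the proofs, $\delta$ is a small fixed number with
$\delta<\lambda_{\min}/3$, which is sent to zero at the end. The positive
constants $C$ and $c$ may depend on $\Delta$, $A$, $\kappa$ and $\delta$.

\subsection{Properties of the localized states}

Put $\lambda_1=\max_{|E|\le A}\lambda(E)$ and
$\bar\lambda(E)=\min\{\lambda(E),\lambda_1\}-\delta$. Decay of eigenfunctions
at the Lyapunov rate is well known~\cite{Carmona,Bucaj,JZ}. We need a version
for finite chains that also controls the oscillator strengths.

\medskip\noindent{\bf Lemma 1.} {\it Each state can be assigned a number
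$b_\mu\ge1$ such that
\begin{subequations}
\label{loc}
\begin{gather}
\varphi_{\mu k}^2\le
\exp\big[b_\mu-2\bar\lambda(\varepsilon_\mu)|k-x_\mu|\big],
\label{loca}\\
\varphi_{\mu x_\mu}^2\ge1/b_\mu\ ,\qquad
\varphi_{\mu,x_\mu\pm1}^2\ge e^{-b_\mu}\ ,
\label{locb}\\
f_\mu\ge e^{-b_\mu}\ ,\qquad|\varepsilon_\mu|\le b_\mu\ ,
\label{locc}
\end{gather}
\end{subequations}
for all sites that belong to the chain. For every $n$ and $N$, the probability
that some state centered at $n$ has $b_\mu>b$ is at most $Ce^{-cb}$.}

\medskip\noindent{\it Proof.} Fix $n$. For an energy $E$, let $\psi$ be the
function with $\psi_n=1$ that obeys the boundary conditions and the
Schr\"odinger equation at all sites except $n$. It does not depend on $E_n$,
and it is an eigenfunction for exactly one value of $E_n$. Since
$\partial\varepsilon_\mu/\partial E_n=\varphi_{\mu n}^2$, a change of
variables gives the spectral averaging bound~\cite{Kunz,SimonWolff}
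\begin{equation}
\Big\langle\sum_\mu\varphi_{\mu n}^2\Psi(\varepsilon_\mu)\Big\rangle
\le C\int dE\,\langle\Psi(E)\rangle
\label{averaging}
\end{equation}
for any $\Psi\ge0$ that is independent of $E_n$. We may therefore work at a
fixed energy. Consider $k>n$; the other side is treated in the same way. The
ratios $q_k=\psi_k/\psi_{k-1}$ obey $q_k=(E_k-E-q_{k+1})^{-1}$, and $q_{k+1}$
is independent of $E_k$. Thus $|q_k|>t$ has probability at most $C/t$. We also
use $\langle|E_k-y|^{-s}\rangle\le C(1+|y|)^{-s}$ for $s\le1/2$.

First, there is $s>0$ such that, for all real $E$,
\begin{equation}
\langle|\psi_k|^s\rangle\le Ce^{-s[\bar\lambda(E)+\delta/2](k-n)}\ .
\label{psi}
\end{equation}
For large $|E|$ we use fractional moments, as in Ref.~\cite{AM}. Averaging
$|q_kq_{k+1}|^{1/2}$ over $E_k$ gives at most
$C|q_{k+1}|^{1/2}(1+|E+q_{k+1}|)^{-1/2}$. We average this over $E_{k+1}$,
separately for $|q_{k+1}|$ below and above $|E|/2$, and get at most
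$C|E|^{-1/2}$. Iterating from left to right yields Eq.~(\ref{psi}) for $s=1/2$
once $|E|$ is large enough. Jensen's inequality extends it to smaller $s$.

For the remaining bounded range of $E$, put $v_k=(\psi_k,\psi_{k+1})$. The
direction of $v_k$ depends only on the sites beyond $k$, and $v_{n+1}$ is
obtained from $v_k$ by $k-n-1$ independent transfer matrices. The average of
$(\|v_{n+1}\|/|\psi_n|)^s$ over $E_{n+1}$ is bounded. Hence
Eq.~(\ref{moments}) gives Eq.~(\ref{psi}).

Second, $1/\psi_{n+1}=E_{n+1}-E-q_{n+2}$. Therefore $|\psi_{n+1}|<t$ has
probability at most $C(1+|E|)t$.

Third, write $\sum_k\psi_k=1+\sigma_-+\sigma_+$, where $\sigma_\pm$ are the
independent sums over the two sides of $n$. One has
$\sigma_+=\sigma'/(E_{n+1}-y)$, with $\sigma'$ and $y$ independent of
$E_{n+1}$. By Eq.~(\ref{psi}), $\langle|\sigma'|^s\rangle\le C$. Let $t$ be
small, $|w|\ge t^{1/4}$ and $|\sigma'|\le t^{-1/4}$. Then $|w+\sigma_+|<t$
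confines $E_{n+1}$ to an interval of length $Ct^{1/4}$. So for any given $w$
with $|w|\ge t^{1/4}$, this event has probability at most $Ct^c$. We apply
this bound first to $\sigma_-$, with $w=1$ and with $t^{1/4}$ in place of $t$.
We then apply it to $\sigma_+$, with $w=1+\sigma_-$. It follows that
$|\sum_k\psi_k|<t$ has probability at most $Ct^c$. (If $n$ is an end of the
chain, one of the two steps is not needed.)

Let $b(E)\ge1$ be the smallest number for which
$\psi_k^2\le e^{b-2\bar\lambda|k-n|}$ for all $k$, while $|\psi_{n\pm1}|$ and
$|\sum_k\psi_k|$ are at least $e^{-b}$. By the three estimates and Markov's
inequality, $b(E)>b$ has probability at most $C(1+|E|)e^{-cb}$. For a state
centered at $n$ we have $|\psi_k|\le1$, so that
$\varphi_{\mu n}^{-2}=\sum_k\psi_k^2\le Cb(\varepsilon_\mu)$.
Equations~(\ref{loc}) then hold with
$b_\mu=C'b(\varepsilon_\mu)+|\varepsilon_\mu|$. Now use Eq.~(\ref{averaging})
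with $\Psi=Cb(E)$ where $b(E)>b$ and $|E|\le b$, and $\Psi=0$ elsewhere. It
bounds the mean number of such states centered at $n$ by $Ce^{-cb}$. Lastly, a
state centered at $n$ has $|\varepsilon_\mu-E_n|\le2$, so
$|\varepsilon_\mu|>b$ requires $|E_n|>b-2$. This proves the lemma.

\medskip
We note four consequences.

(i) Since $\sum_\mu\varphi_{\mu n}^2=1$, the number of states centered at $n$
is at most the largest of their $b_\mu$. By Eq.~(\ref{loca}), the states
centered farther than $r$ from a site $k$ have a total weight
$\sum\varphi_{\mu k}^2$ whose mean is at most $Ce^{-cr}$.

(ii) With the weights $\varphi_{\mu k}^2$, the energies have mean $E_k$ and
variance at most 2. By Cantelli's inequality, the states with
$\varepsilon_\mu\le E_k+\eta$ carry a weight of at least $\eta^2/(2+\eta^2)$.
If the distant states carry less than that, one of the nearby states has an
energy of at most $E_k+\eta$.

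(iii) One transfer matrix changes the length of a vector by a factor of at
most $1+|E_k-\varepsilon_\mu|$. With Eq.~(\ref{locb}), this gives
\begin{equation}
I_{\mu\nu}\ge e^{-b_\mu-b_\nu}\prod_k(1+|E_k-\varepsilon_\mu|)^{-2}\ ,
\label{Ilow}
\end{equation}
where $k$ runs between $x_\mu$ and $x_\nu$. Likewise,
$\varphi_{\mu1}^2/\varphi_{\mu n}^2$ and $\varphi_{\mu N}^2/\varphi_{\mu n}^2$
are at least the same product, taken from $n$ to the end of the chain.

(iv) W.h.p., all $b_\mu\le\ln^2N$ and all $|E_k|\le\ln N$.

\subsection{Quenching by a single hop}

We begin the proof of Theorem~1 and put $B=\Lambda^{1-\kappa}$. The resolvent
identity gives
\begin{equation}
\tau_0-\tau=\sum_\nu\tau_0^{(\nu)}\,\Gamma_\nu R^{-1}_{\nu a}\ ,
\label{resolvent}
\end{equation}
where $\tau_0^{(\nu)}$ is the decay time without the trap for the initial
state $\nu$. By Eq.~(\ref{locc}) and (iv), every decay time, with or without
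the trap, lies between $1/(\gamma N+\Gamma)$ and $e^{\ln^2N}/\gamma$. Hence
$\ln W_q=\ln Y+o(N)$, and it suffices to study $Y$.

The minimum in Eq.~(\ref{main}) is attained at an energy with
$\lambda(E)\le\lambda_1$, that is, within a fixed bounded range. Cover a
neighborhood of this range by finitely many windows of a small width $\eta$.
For each window, the first $\sqrt N$ sites w.h.p. contain a run of
$C/\eta^2$ sites whose energies lie within $\eta/10$ of the middle of the
window. The standing wave $\sin(\pi n/2)$ on this run is an approximate
eigenfunction, with an error below $\eta/4$. So the window contains a state
$\nu$ with $\varphi_{\nu n}^2\ge c/N$ at some site $n\le\sqrt N$. By (iii) and
(iv), $\varphi_{\nu1}^2\ge e^{-o(N)}$. The same is true of $\varphi_{a1}^2$,
and therefore $I_{a\nu}\ge e^{-o(N)}$.

Next, $|\varphi_{\nu1}/\varphi_{\nu N}|\le\|M_{N-1}(\varepsilon_\nu)v\|$,
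where $v=(1,0)$ and the matrices do not involve $E_1$. We apply
Eqs.~(\ref{moments}) and (\ref{averaging}) with $n=1$. The states of the range
for which this ratio exceeds $e^{[\lambda(\varepsilon_\nu)+\delta]N}$ have a
mean total weight of at most $Ce^{-cN}$ on the first site. W.h.p., then, none
of the states just found is among them, and
\begin{equation}
\varphi_{\nu N}^2\ge e^{-2[\lambda(\varepsilon_\nu)+\delta]N-o(N)}\ .
\end{equation}

Let $E$ be the minimizer. Choose $\nu$ below $E$, within $5\eta$ of it, and at
least $\eta$ away from $\varepsilon_a$. By Eq.~(\ref{Wbounds}),
$W_{\nu a}\ge e^{-\beta(E-\varepsilon_a)_+-o(N)}$. The total rate out of any
state is at most $e^{o(N)}$. The process $a\to\nu\to{}$trap alone therefore
gives $Y\ge W_{\nu a}\Gamma_\nu e^{-o(N)}$. Since $\delta$ and $\eta$ are
arbitrary and $\lambda$ is continuous, $\ln Y\ge-S-o(N)$.

\subsection{Time spent in the intermediate states}

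For the opposite bound we must control the factors $\theta_\mu$, which count
the repeated attempts to leave a state. Define
\begin{equation}
u_\mu=C_1b_\mu+(\ln\theta_\mu)_+\ ,
\end{equation}
with a constant $C_1$ to be fixed later. A {\it path} is a sequence of
distinct states $\mu_0=a,\mu_1,\dots,\mu_k$. Its hops have lengths $r_i$ and
energy changes $\omega_i$, and its total climb is $U=\sum_i(\omega_i)_+$.

\medskip\noindent{\bf Lemma 2.} {\it W.h.p., every path satisfies
\begin{equation}
\sum_{i=0}^k u_{\mu_i}\le\delta\Big(\beta U+\sum_ir_i+N\Big).
\label{key}
\end{equation}}

\noindent{\it Proof.} Put $\zeta=\kappa/20$, so that $B=\Lambda^{1-20\zeta}$.
Define $\ell(E)=1$ for $E\ge0$, and
\begin{equation}
\ell(E)=\min\{B,\,e^{E^2/2\Delta^2}\}\quad\text{for }E<0\ .
\end{equation}
Roughly speaking, $\ell(E)$ is the distance between states at the level $E$,
cut off at $B$.

{\it Step 1: irregular states.} Call a site $n$ good if the following three
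conditions hold.

(a) Within a distance $\Lambda$ of $n$, all sites have $|E_k|\le\ln\Lambda$,
and all states centered there have $b_\mu\le\ln^2\Lambda$.

(b) At each such site $k$, the states centered farther than $\ln^2\Lambda$
from $k$ have a total weight below $1/\Lambda$.

(c) For each integer $E\le0$ with $\ell(E)<B$, there is a site with
$E_k\le E-3$ within a distance $\Lambda^\zeta\ell(E)$ of $n$.

In (c) one has $|E|\le C\sqrt{\ln\Lambda}$, so a given site qualifies with a
probability of at least $\Lambda^{-\zeta/2}/\ell(E)$. Together with Lemma~1
and (i), this shows that $n$ fails to be good with a probability of at most
$e^{-c\ln^2\Lambda}$.

Call a state regular if its center is good. For every state,
$\theta_\mu\le1/\gamma_\mu$, and hence $u_\mu\le B+Cb_\mu$. By Lemma~1, (i)
and the Cauchy--Schwarz inequality, the sum of $u_\mu$ over {\it all}
irregular states has a mean of at most $CNBe^{-c\ln^2\Lambda}=o(N)$.

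{\it Step 2: regular states.} We claim that for these
\begin{equation}
u_\mu\le\Lambda^{2\zeta}\ell(\varepsilon_\mu)\ .
\label{uregular}
\end{equation}
This is clear if $\ell(\varepsilon_\mu)=B$. Otherwise, use (c) with the
smallest integer $E\ge\min(\varepsilon_\mu,0)$. By (b) and (ii), there is a
state $\nu$ with $\varepsilon_\nu\le\varepsilon_\mu-1$ whose center is within
$2\Lambda^\zeta\ell(\varepsilon_\mu)$ of $x_\mu$. We keep only the route to
ground through $\nu$ in Eq.~(\ref{theta}), which gives
\begin{equation}
\theta_\mu\le1/W_{\nu\mu}+e^{-\beta}/\gamma_\nu\ .
\end{equation}
The second term is less than one, because $\beta\ge\Lambda>B+\ln^2\Lambda$. By
(a) and Eqs.~(\ref{Wbounds}) and (\ref{Ilow}), the logarithm of the first term
is at most $C\Lambda^\zeta\ell(\varepsilon_\mu)\ln\ln\Lambda$. This proves
Eq.~(\ref{uregular}).

{\it Step 3: crowded states.} Put $\epsilon=\Lambda^{-10\zeta}$. Call a
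regular state $\mu$ crowded if another state $\nu$ satisfies
\begin{equation}
|\varepsilon_\nu-\varepsilon_\mu|\le\epsilon\ ,\qquad
|x_\nu-x_\mu|\le\Lambda^{3\zeta}\ell(\varepsilon_\mu)\ .
\end{equation}
We count such pairs with Minami's inequality~\cite{Minami}. It states that the
determinant of the $2\times2$ block of ${\rm Im}\,(H-z)^{-1}$ on two sites $n$
and $m$, integrated over $E_n$ and $E_m$, is at most $\pi^2$. The projector on
an energy window of width $w$ around $E$ is at most
$w\,{\rm Im}\,(H-E-iw/2)^{-1}$. Therefore
\begin{equation}
\int dE_n\,dE_m\sum_{\mu<\nu}
(\varphi_{\mu n}\varphi_{\nu m}-\varphi_{\mu m}\varphi_{\nu n})^2
\le\pi^2w^2,
\label{Minami}
\end{equation}
where both states lie in the window.

Cover the range $|E|\le\ln^2\Lambda+1$ by $C\epsilon^{-1}\ln^2\Lambda$
overlapping windows of width $w=4\epsilon$. The function $\ell$ varies by a
bounded factor within each. For the window around $E$, cover the chain by
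$CN/L$ overlapping intervals of length $L=C\Lambda^{3\zeta}\ell(E)$. By (a)
and Eq.~(\ref{loca}), a crowded state and its partner belong to one window and
have almost all their weight in one interval.

Let $X$ be the set of sites of that interval with $|E_n-E|\le8$. The
Schr\"odinger equation gives
$\sum_n(E_n-\varepsilon_\mu)^2\varphi_{\mu n}^2\le4$, so each of the two
states has a weight of at least $4/5$ on $X$. Being orthogonal, they have a
scalar product of modulus at most $1/5$ on $X$. The square in
Eq.~(\ref{Minami}), summed over $n,m\in X$, is then at least
$2(16/25-1/25)>1$.

The mean number of such pairs for one window and one interval is thus at most
$C(L\epsilon\bar p)^2$. Here $\bar p$ is the maximum of the Gaussian density
on $[E-8,E+8]$, and $\bar p\,\ell(E)\le e^{C\sqrt{\ln\Lambda}}$ for all $E$.
We multiply by the bound~(\ref{uregular}) and sum over intervals and windows.
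The sum of $u_\mu$ over {\it all} crowded states has a mean of at most
\begin{equation}
N\epsilon\,\Lambda^{5\zeta}e^{C\sqrt{\ln\Lambda}}=o(N)\ .
\end{equation}

{\it Step 4: the path.} A path visits each state at most once. W.h.p., its
irregular and crowded states therefore contribute at most $\delta N/2$ to
Eq.~(\ref{key}). If the last state is regular, it contributes at most
$\Lambda^{2\zeta}B=o(N)$. For any remaining state there are two possibilities.
Either the next hop is longer than $\Lambda^{3\zeta}\ell$, and then
$u_{\mu_i}\le\Lambda^{-\zeta}r_i$. Or the next hop has $|\omega_i|>\epsilon$,
and then $u_{\mu_i}\le\Lambda^{1-8\zeta}|\omega_i|$. By (iv),
\begin{equation}
\sum_i|\omega_i|=2U+\varepsilon_a-\varepsilon_{\mu_k}\le2U+C\ln N\ .
\end{equation}
Since $\Lambda\le\beta$ and $\Lambda\le N$, Eq.~(\ref{key}) follows.

\subsection{Summation over all paths}

Take a trajectory that ends in the trap. Cut it at its last exit from $a$,
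then at its last exit from the state reached next, and so on. This is the
usual erasure of loops~\cite{LyonsPeres}, and it produces a path. The loops at
a state $\mu$ contribute a time of at most $\theta_\mu$. Hence
\begin{equation}
Y\le\sum_{\rm paths}\Gamma_{\mu_k}\prod_{i=0}^k\theta_{\mu_i}
\prod_{i=0}^{k-1}W_{\mu_{i+1}\mu_i}\ .
\label{paths}
\end{equation}
For a given path, let $E$ be the visited energy with the smallest $\lambda$.
Then $U\ge(E-\varepsilon_a)_+$. Also $\lambda(E)\le\lambda_1$, so that
$\bar\lambda\ge\lambda(E)-\delta$ all along the path. For a hop of length $r$,
Eq.~(\ref{loca}) gives
$I_{\mu\nu}\le(C+r)e^{b_\mu+b_\nu-2[\lambda(E)-\delta]r}$. With
Eqs.~(\ref{Wbounds}), (\ref{locb}) and (\ref{locc}), we obtain
\begin{equation}
W_{\nu\mu}\le C\,p_{\nu\mu}\,
e^{2b_\mu+3b_\nu-\beta\omega_+-[2\lambda(E)-4\delta]r},
\end{equation}
where $p_{\nu\mu}=c\,\varphi_{\nu x_\nu}^2e^{-\delta r}$. We choose $c$ so
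that $\sum_\nu p_{\nu\mu}\le1/2$. The products of the $p_{\nu\mu}$ then sum to
at most 2 over all paths.

The factor $\Gamma_{\mu_k}$ is bounded by Eq.~(\ref{loca}) as one more step,
of length $N-x_{\mu_k}$. Including this step, the total length $\mathcal L$ is
at least $N-\sqrt N$. For a suitable $C_1$, the term of a path in
Eq.~(\ref{paths}) is at most $\Gamma\prod p_{\nu\mu}$ times
\begin{equation}
\exp\Big\{\sum_iu_{\mu_i}-\beta U-[2\lambda(E)-4\delta]\mathcal L\Big\}.
\end{equation}
By Lemma~2, the exponent does not exceed
\begin{multline}
-(1-\delta)\beta(E-\varepsilon_a)_+
-[2\lambda(E)-5\delta](N-\sqrt N)+\delta N\\
\le-(1-\delta)S+6\delta N+o(N)\ .
\end{multline}
Since $\Gamma=e^{o(N)}$ and $S\le2N\lambda_1$, we conclude that
$\ln Y\le-S+o(N)$.

Removing the states above $E_c$ only restricts $E$ in both bounds, because the
auxiliary states $\nu$ were always chosen below the energy under
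consideration. This completes the proof of Theorem~1.

\subsection{Diffusion over the tail states}

We now prove Theorem~2. Put $m_n=\Delta\sqrt{2\ln n}$, so that
$E_d=m_N-m_\Lambda$. We need two facts about the deep tail.

First, on a given stretch of $n\to\infty$ sites, w.h.p.
\begin{equation}
H\ge-m_n-32/m_n\ .
\label{floor}
\end{equation}
Indeed, w.h.p. no site energy there is below $-m_n$, and no two adjacent ones
are below $-3m_n/4$. On a bond that joins such a deep site $k$ to its neighbor
$k'$, we use $2|\psi_k\psi_{k'}|\le16\psi_k^2/m_n+m_n\psi_{k'}^2/16$. On the
other bonds we use $2|\psi_k\psi_{k'}|\le\psi_k^2+\psi_{k'}^2$. Summing gives
Eq.~(\ref{floor}).

Second, let $n=\Lambda$ or $n=N$. A site has $E_k\le-m_n+\delta$ with a
probability of at least $e^{c\sqrt{\ln n}}/n$. Use (i) and (ii), and note that
$\ln N\le C\ln\Lambda$. W.h.p., every stretch of $ne^{-c'\sqrt{\ln n}}$ sites
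then contains the center of a state with an energy of at most $-m_n+2\delta$.

{\it Upper bound.} Take $n=\Lambda$. Connect an arbitrary state $\mu$ to the
trap through a sequence of these deep states, with steps of length at most
$C\Lambda e^{-c'\sqrt{\ln\Lambda}}$. By (iii) and (iv), every overlap along
the way, and the final weight on the trap, is at least $e^{-o(\beta)}$.
Equations~(\ref{Wbounds}), (\ref{theta}) and (\ref{floor}) give
\begin{equation}
\ln\theta_\mu\le\beta(-m_\Lambda+2\delta-\varepsilon_\mu)_++o(\beta)
\le\beta(E_d+3\delta)\ .
\end{equation}
Since $R^{-1}_{\mu a}\le\theta_\mu$, we have
$\tau_{\max}\le\sum_\mu\theta_\mu$, and the upper bound follows. All
intermediate states were tail states.

{\it Lower bound.} If $E_d\le\delta$, it suffices that $\tau\ge1/\Gamma$.
Otherwise $\Lambda=\beta$ and $N\ge\beta e^{c\sqrt{\ln\beta}}$. The second
fact, with $n=N$, provides a state $j$ in the first third of the chain with
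$\varepsilon_j\le-m_N+2\delta$.

Put $L=\beta\ln^2\beta$, and apply Eq.~(\ref{floor}) to the central $4L$
sites. By Eq.~(\ref{loca}), the states centered within $L$ of the midpoint
have a negligible weight outside these sites. Their energies are thus at least
$-m_{4L}-o(1)\ge-m_\Lambda-\delta$.

Now cut the network according to whether $x_\mu\le N/2$. The links that
involve a central state have a total conductance of at most
$N^3e^{\beta(m_\Lambda+\delta)}$. The other links across the cut, and those
from its left side to ground, contribute at most $e^{\beta(m_N+1)-cL}$, which
is negligible. By Eq.~(\ref{theta}),
$\tau_{\max}\ge\theta_j\ge e^{\beta(E_d-4\delta)}$. Removing states can only
increase the resistance. This completes the proof of Theorem~2.

\subsection{Discussion}
\label{Discussion}

At fixed disorder and initial energy, $S/N$ depends on $N$ and $T$ only
through the product $NT$. For an exciton created in the tail, the minimum in
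Eq.~(\ref{main}) lies in the tail when $NT$ is small. It leaves the tail at a
definite value of $NT$, provided that $\lambda$ is smaller somewhere in the
band. This defines a sharp crossover temperature $T_1\propto1/N$. Below $T_1$,
removing the higher states does not change the exponent. Above $T_1$, it
reduces $W_q$ by a factor that is exponentially small in $N$.

For weak disorder, we insert the known band-edge form of the Lyapunov
exponent~\cite{Halperin,Derrida}. With $\ell_0=(2J^2/\Delta^2)^{1/3}$,
$\varepsilon_0=(\Delta^4/4J)^{1/3}$ and $z=(E+2J)/\varepsilon_0$, it reads
$2\lambda=g(z)/\ell_0$, where
\begin{equation}
g(z)=\frac{\int_0^\infty dt\;t^{1/2}e^{-zt-t^3/12}}
{\int_0^\infty dt\;t^{-1/2}e^{-zt-t^3/12}}\ .
\end{equation}
Equation~(\ref{main}) becomes the universal law
\begin{equation}
S=\frac N{\ell_0}\min_{z\ge z_a}\left[\frac{z-z_a}{\vartheta}+g(z)\right],
\qquad\vartheta=\frac{NT}{\ell_0\varepsilon_0}\ ,
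\label{universal}
\end{equation}
where $z_a$ corresponds to $\varepsilon_a$. Here $g$ is the mean of $t$ under
the weight in the denominator, $-g'$ is its variance, and $g''$ is its third
central moment. So $g$ is decreasing. It is also convex for $z\ge-3/4$, since
the weight then decreases with $t$, and such a distribution is skewed to the
right. For $-3/4\le z_a<0$, the minimum therefore leaves the tail at
$1/\vartheta=-g'(0)$. This variance follows from Euler integrals and equals
$0.531$, whence
\begin{equation}
T_1=1.49\,\frac{(J\Delta^2)^{1/3}}N
\approx0.4\,\varepsilon_{12}\,\frac{N^*}N\ .
\label{T1}
\end{equation}
The last form uses the fits of Ref.~\cite{MMD} for the segment size $N^*$ and
the local level spacing $\varepsilon_{12}$.

For $z\gg1$ one has $g\simeq1/2z$. In the range
$(J\Delta^2)^{1/3}\ll NT\ll J^3/\Delta^2$, this gives
\begin{equation}
\ln\frac{W_q}{W_0}\simeq-\left(\frac{N\Delta^2}{JT}\right)^{1/2}.
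\label{sqrt}
\end{equation}
The optimal state lies $\frac12(NT\Delta^2/J)^{1/2}$ above the band bottom.
This is the local slope of the Arrhenius plot. It grows with both $N$ and $T$,
and it far exceeds the J-band width.

For still larger $NT$, the ratio $S/N$ tends to $2\lambda_{\min}$. The limits
$T\to0$ and $N\to\infty$ thus do not commute. At any small positive
temperature, the far decay of the quenching probability is governed by the
{\it longest} localization length in the band.

The rates $W_0$, $\gamma$ and $\Gamma$ do not appear in Eq.~(\ref{main}). In
this regime $W_q$ therefore probes the Lyapunov exponent and not a diffusion
constant. The proof of Theorem~1 also applies to the cubic (Debye) spectral
factor, since it uses only a polynomial upper bound on that factor and a lower
bound away from $\omega=0$.

Our theorems are asymptotic and should not be expected to fit the curves of
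Ref.~\cite{MMD}. The chain used there to locate $T_1$ has ten segments, and
$T_1\ln(W_0/\gamma)$ exceeds the J-band width. Equation~(\ref{T1}) shows that
the estimate $T_1\approx0.25\,\varepsilon_{12}$ cannot persist as the chain
gets longer.

\section{Summary and concluding remarks}
\label{Concl}

We have determined the low-temperature quenching rate of a localized Frenkel
exciton in a long chain, for any strength of the Gaussian disorder. As the
temperature rises from zero, the exciton first reaches the trap by tunneling
from the tail states. Above $T_1\propto1/N$ it does so through a single higher
state, and the rate follows Eq.~(\ref{main}). Once $T\ln(W_0/\gamma)$ exceeds
the energy~(\ref{Ed}), it diffuses over the tail and is quenched with a
probability close to one.

Two questions are left open. We have not found the exponent for the lifetimes
that lie between the ranges of the two theorems. We have also not treated the
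average over an infinite ensemble, which is sensitive to exponentially rare
resonant samples~\cite{Macera}. An average of the decay times over any fixed
number of realizations, as computed in Ref.~\cite{MMD}, is covered. By
Eq.~(\ref{resolvent}), its exponent is the smallest $S$ in the sample.

Finally, Scheblykin {\it et al.}~\cite{Scheblykin} inferred from annihilation
data that excitons in THIATS aggregates cover about $10^4$ molecules at 5~K.
The parameters adopted in Ref.~\cite{MMD} correspond to $\Delta\approx0.2J$
and $T\approx0.002J$. Equation~(\ref{sqrt}) then gives an exponent of about
450. This number is only an estimate, since the theorem has no explicit error
bound at finite $N$ and $T$. It nevertheless suggests that the higher states
do not explain the observation, and that an explanation must go beyond the
nearest-neighbor chain with one-phonon hopping.

\begin{thebibliography}{99}

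\bibitem{Jelley} E. E. Jelley, Nature {\bf 138}, 1009 (1936).

\bibitem{Scheibe} G. Scheibe, Angew. Chem. {\bf 49}, 563 (1936).

\bibitem{MMD} A. V. Malyshev, V. A. Malyshev, and F. Dom\'{\i}nguez-Adame,
arXiv:cond-mat/0301300 (2003).

\bibitem{MMD2} A. V. Malyshev, V. A. Malyshev, and F. Dom\'{\i}nguez-Adame,
arXiv:cond-mat/0209083 (2002).

\bibitem{Bednarz} M. Bednarz, V. A. Malyshev, and J. Knoester,
J. Chem. Phys. {\bf 120}, 3827 (2004).

\bibitem{Vlaming} S. M. Vlaming, V. A. Malyshev, A. Eisfeld, and J. Knoester,
J. Chem. Phys. {\bf 138}, 214316 (2013).

\bibitem{Barford} W. Barford, arXiv:2512.01625 (2025).

\bibitem{Kurkijarvi} J. Kurkij\"arvi, Phys. Rev. B {\bf 8}, 922 (1973).

\bibitem{Raikh} M. E. Raikh and I. M. Ruzin, Zh. Eksp. Teor. Fiz. {\bf 95},
1113 (1989).

\bibitem{Cordes} H. Cordes {\it et al.}, Phys. Rev. B {\bf 63}, 094201 (2001).

\bibitem{Caputo} P. Caputo and A. Faggionato, Ann. Appl. Probab. {\bf 19},
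1459 (2009).

\bibitem{Croydon} D. A. Croydon, R. Fukushima, and S. Junk,
Ann. Henri Lebesgue {\bf 6}, 1169 (2023).

\bibitem{Padovani} F. A. Padovani and R. Stratton, Solid-State Electron.
{\bf 9}, 695 (1966).

\bibitem{Glazman} L. I. Glazman and K. A. Matveev, Sov. Phys. JETP {\bf 67},
1276 (1988).

\bibitem{Grunewald} M. Gr\"unewald and P. Thomas, Phys. Status Solidi B
{\bf 94}, 125 (1979).

\bibitem{Monroe} D. Monroe, Phys. Rev. Lett. {\bf 54}, 146 (1985).

\bibitem{LyonsPeres} R. Lyons and Y. Peres, {\it Probability on Trees and
Networks} (Cambridge University Press, 2016).

\bibitem{Bougerol} P. Bougerol and J. Lacroix, {\it Products of Random
Matrices with Applications to Schr\"odinger Operators} (Birkh\"auser, 1985).

\bibitem{Carmona} R. Carmona and J. Lacroix, {\it Spectral Theory of Random
Schr\"odinger Operators} (Birkh\"auser, 1990).

\bibitem{Bucaj} V. Bucaj {\it et al.}, Trans. Amer. Math. Soc. {\bf 372}, 3619
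(2019).

\bibitem{JZ} S. Jitomirskaya and X. Zhu, Commun. Math. Phys. {\bf 370}, 311
(2019).

\bibitem{Kunz} H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201
(1980).

\bibitem{SimonWolff} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39},
75 (1986).

\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245
(1993).

\bibitem{Minami} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996);
G. M. Graf and A. Vaghi, Lett. Math. Phys. {\bf 79}, 17 (2007).

\bibitem{Halperin} B. I. Halperin, Phys. Rev. {\bf 139}, A104 (1965).

\bibitem{Derrida} B. Derrida and E. Gardner, J. Phys. (Paris) {\bf 45}, 1283
(1984).

\bibitem{Macera} D. Macera, arXiv:2307.07626 (2023).

\bibitem{Scheblykin} I. G. Scheblykin {\it et al.}, J. Phys. Chem. B
{\bf 104}, 10949 (2000).

\end{thebibliography}

\end{document}
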